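\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\title{Separating the Edges of a Graph by Zigzag Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Botler, Dross, Naia, and Skokan showed that in every $n$-vertex graph one can choose at most $19n$ paths so that, whenever $e$ and $f$ are distinct edges, some chosen path uses $e$ and avoids $f$. We give a simpler proof, which uses no P\'osa rotations and relies on no other theorem. It needs only $6n$ paths, and so also improves the recent bound of $7.75n$ due to Cranston, Noyman, and Yu.
\end{abstract}

How small can a family of paths in a graph be if it has to tell every edge apart from every other? To be precise, call a family of paths in a finite simple graph $G$ a \emph{strongly-separating path system} if, for each ordered pair $(e,f)$ of distinct edges of $G$, one of its members contains $e$ and avoids $f$.

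The question is due to Katona (see~\cite{FKKLN}). Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter, and Narayanan~\cite{FKKLN} conjectured that $\mathrm{O}(n)$ paths suffice in an $n$-vertex graph for the weaker task of separating each pair in one direction, and Balogh, Csaba, Martin, and Pluh\'ar~\cite{BCMP} conjectured the same for strong separation. After Letzter~\cite{Letzter} reached $\mathrm{O}(n\log^\star n)$, Bonamy, Botler, Dross, Naia, and Skokan~\cite{BBDNS} settled both conjectures with the bound $19n$. Their method was refined to give $10n$ by Liu, Xu, and Yang~\cite{LXY}, and $7.75n$ by Cranston, Noyman, and Yu~\cite{CNY}. The purpose of this note is to give a simpler proof, which also lowers the constant.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph has a strongly-separating path system with at most $6n$ paths.
\end{theorem}

The proofs in~\cite{BBDNS,CNY,LXY} share one plan. They use P\'osa rotations~\cite{Posa} to find a set whose neighborhood is small and lies on a longest path. They then sort the edges meeting that set into arithmetically defined classes, and route each class along the path. To reach their constants they also invoke a path covering theorem, that of Dean and Kouider~\cite{DK} or that of Fan~\cite{Fan}. We use none of these steps. Our paths come from one rule, \emph{leave each vertex by the neighbor next after the one you came from}, and from concatenation across a maximal matching.

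Several ingredients have antecedents. The rule is the extension step in Perles' argument on zigzag paths in convex geometric graphs, in the form given by F\"uredi, Jiang, Kostochka, Mubayi, and Verstra\"ete~\cite[Section~2]{FJKMV}. Nested edges are central to~\cite{BBDNS}, and nested classes are played against non-nested ones in~\cite{LXY}. Prescribing the number of path ends at every vertex goes back to perfect path double covers~\cite{Bondy} and their oriented version~\cite{MN}. Fernandes, Hoppen, Kontogeorgiou, Mota, and Peng~\cite{FHKMP} use such an invariant to separate $2$-degenerate graphs.

\subsection*{Proof of Theorem~\ref{thm:main}}

An \emph{ordered graph} is a graph with a linear order on its vertices. For vertex sets $X$ and $Y$, we write $X<Y$ if every vertex of $X$ precedes every vertex of $Y$. An edge $xy$ \emph{encloses} a different edge $x'y'$ if $x\le x'<y'\le y$, and two edges are \emph{nested} if one encloses the other. In particular, nested edges may share a vertex. For a suitable order, we shall separate the nested pairs with $4n$ paths and all other pairs with $2n$ paths.

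Paths carry a direction and may consist of a single vertex. A \emph{layer} of a graph $G$ is a set of $|V(G)|$ paths of $G$ such that exactly one starts and exactly one ends at each vertex. A layer of an ordered graph \emph{pins} an edge $e$ if it has two distinct paths through $e$ such that no edge nested with $e$ lies on both.

\medskip
\noindent\textbf{Zigzags.}
We begin by applying the rule above to a bipartite graph.

\begin{lemma}\label{lem:zigzag}
Let $H$ be an ordered bipartite graph with sides $X<Y$. Then $H$ has a layer that pins every edge, and in which every path visits each side in increasing order.
\end{lemma}

\begin{proof}
Replace each edge by two opposite arcs. Define the \emph{successor} of an arc $u\to v$ to be $v\to w$, where $w$ is the least neighbor of $v$ greater than $u$, if there is one. Each arc has at most one successor and at most one predecessor. A walk that follows successors visits each side in increasing order, so it never repeats a vertex. Hence the maximal such walks are paths, and they partition the arcs.

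If $v$ is not isolated, then exactly one arc leaving $v$ has no predecessor, namely the arc to its least neighbor. Likewise, exactly one arc entering $v$ has no successor, namely the arc from its greatest neighbor. Adding a one-vertex path at each isolated vertex therefore gives a layer.

Now let $e=xy$ with $x\in X$, let $P$ be the path using $x\to y$, and let $Q\ne P$ be the path using $y\to x$ (see Figure~\ref{fig:zigzag}). Consider another edge $f=x'y'$, with $x'\in X$. If $f$ comes before $e$ on $P$ then $y'<y$, and if it comes after $e$ then $x'>x$. So no edge of $P$ encloses $e$. If $f$ comes before $e$ on $Q$ then $x'<x$, and if it comes after $e$ then $y'>y$. So $e$ encloses no edge of $Q$. Thus $e$ is pinned.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
  \begin{scope}
    \draw[very thick] (1,0) to[bend left=60] node[above] {$e$} (5,0);
    \draw[thick,dashed] (0,0) to[bend left=60] (4,0);
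    \draw[thick,dashed] (1,0) to[bend left=60] (4,0);
    \draw[thick,dashed] (2,0) to[bend left=60] (5,0);
    \draw[thick,dashed] (2,0) to[bend left=60] (6,0);
    \foreach \i in {0,1,2,4,5,6} \fill (\i,0) circle (2.5pt);
    \node at (1,-0.4) {$x$};
    \node at (5,-0.4) {$y$};
    \node at (3,-0.7) {$P$};
  \end{scope}
  \begin{scope}[xshift=8.5cm]
    \draw[very thick] (1,0) to[bend left=60] node[below] {$e$} (5,0);
    \draw[thick,dashed] (0,0) to[bend left=60] (4,0);
    \draw[thick,dashed] (0,0) to[bend left=70] (5,0);
    \draw[thick,dashed] (1,0) to[bend left=70] (6,0);
    \draw[thick,dashed] (2,0) to[bend left=60] (6,0);
    \foreach \i in {0,1,2,4,5,6} \fill (\i,0) circle (2.5pt);
    \node at (1,-0.4) {$x$};
    \node at (5,-0.4) {$y$};
    \node at (3,-0.7) {$Q$};
  \end{scope}
\end{tikzpicture}
\caption{The two paths through an edge $e=xy$ of $K_{3,3}$.}\label{fig:zigzag}
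\end{figure}

\noindent\textbf{Joining across a matching.}
In a general graph we spend two new layers at each step of an induction. We make room for them by joining the old paths in pairs, which turns four layers into two.

\begin{lemma}\label{lem:four}
Every graph $G$ has a vertex order and four layers such that each edge is pinned by one of these layers.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. If $G$ has no edges, one-vertex paths suffice. Otherwise, take a maximal matching $M$, and put one end of each of its edges in a set $A$ and the other in a set $B$. The remaining vertices form an independent set $I$. Induction gives an order and layers $\cA_1,\dots,\cA_4$ for $G[A]$, and an order and layers $\cB_1,\dots,\cB_4$ for $G[B]$. Extend the two orders to an order of $V(G)$ with $A<B<I$.

Apply Lemma~\ref{lem:zigzag} to the edges between $A$ and $B\cup I$, and again to the edges between $A\cup B$ and $I$. This gives two layers of $G$, which together pin all edges outside $G[A]$ and $G[B]$.

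For each $i$, let $\cA_i\cB_i$ contain one path for every edge $ab\in M$, where $a\in A$: the path of $\cA_i$ ending at $a$, followed by $ab$, followed by the path of $\cB_i$ starting at $b$. This is a path because $A$ and $B$ are disjoint. Every member of $\cA_i\cup\cB_i$ is used exactly once, so the paths of $\cA_i\cB_i$ start once at each vertex of $A$ and end once at each vertex of $B$. Define $\cB_i\cA_i$ in the same way, with $A$ and $B$ exchanged. If $\cI$ is the set of one-vertex paths in $I$, then
\[
  \cL=\cA_1\cB_1\cup\cB_2\cA_2\cup\cI
  \qquad\text{and}\qquad
  \cL'=\cA_3\cB_3\cup\cB_4\cA_4\cup\cI
\]
are layers of $G$. We take them as the other two layers.

Let $e$ be an edge of $G[A]$, pinned by paths $P,Q\in\cA_i$. Their extensions lie together in $\cL$ or together in $\cL'$, and use different edges of $M$. Hence an edge common to the two extensions either is common to $P$ and $Q$ or lies in $G[B]$. In neither case is it nested with $e$, by the choice of $P,Q$ and because $A<B$. So $e$ is still pinned, and the same argument applies to the edges of $G[B]$.
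\end{proof}

For the pairs that are not nested, we use Lemma~\ref{lem:zigzag} once more, with one side reversed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an $n$-vertex graph $G$, take the order and the four layers from Lemma~\ref{lem:four}, and name the vertices $1,\dots,n$ in this order. Let $H$ be the ordered bipartite graph with vertices
\[
  x_1<\dots<x_n<y_n<\dots<y_1
\]
and with an edge $x_iy_j$ for each edge $ij$ of $G$ with $i<j$. Lemma~\ref{lem:zigzag} gives $2n$ paths covering $E(H)$, along each of which the $x$-indices increase and the $y$-indices decrease. If $x_iy_j$ is the last edge of such a path, then all its $x$-indices are at most $i$ and all its $y$-indices are at least $j>i$, so no index occurs twice. Reading off the indices therefore gives a path of $G$, in which each edge encloses all later ones. These $2n$ paths cover $E(G)$.

Together with the four layers, we have at most $6n$ paths. Let $e$ and $f$ be distinct edges of $G$. If they are nested, then one of the two paths pinning $e$ avoids $f$. If they are not, then any of the last $2n$ paths that contains $e$ avoids $f$.
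\end{proof}

\subsection*{Discussion and further work}

Bonamy et al.~\cite{BBDNS} asked whether $2n$ paths always suffice. Lemma~\ref{lem:zigzag} alone shows that they do for bipartite graphs. Apply it to any order with $X<Y$, and again after reversing the order within $Y$. Any two distinct edges are nested in at least one of the two orders, so the two layers form a strongly-separating path system.

For general graphs, one more case lowers the bound in Theorem~\ref{thm:main} to $5n$, because Lemma~\ref{lem:four} holds with three layers. In the induction step, keep $\cL$ and the layer for the edges between $A$ and $B\cup I$. Next, apply Lemma~\ref{lem:zigzag} to the bipartite graph with sides $B$ and $I$, and for each $ab\in M$ prepend $a$ to the path starting at $b$. The resulting paths start once at each vertex of $A\cup I$ and end once at each vertex of $B\cup I$, so together with $\cB_3\cA_3$ they form a third layer. No two of them received the same edge of $M$, so the edges between $B$ and $I$ remain pinned. All other edges are pinned as before. We do not know whether this approach can reach $2n$ in general.

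\end{document}
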